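# The Optimal Exponent for Max Cut Parameterized by Multi-clique-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an additive constant, the exponent of the running time of Max Cut on graphs given with a multi-$k$-expression. Bergougnoux, Chekan, and Kratsch [WG 2026] observed that time $n^{O(2^k)}$ suffices and excluded time $f(k)\cdot n^{2^{o(k)}}$ under ETH. This leaves even the base of the exponential undetermined.

Our main result is that the right exponent is $2^{k-1}$. We give an algorithm running in time $n^{2^{k-1}+O(1)}$. Conversely, for any $k\ge4$, running time $O(n^{2^{k-1}-3-\varepsilon})$ would solve SAT on formulas $\varphi$ of treewidth $t$ in time $(2-\delta)^t|\varphi|^{O(1)}$ for some $\delta>0$. In particular, it would beat exhaustive search for CNF-SAT with unbounded clause width. As a second contribution we show that the exponent is $o(2^k)$ if and only if SAT can be solved in time $2^{\delta t}|\varphi|^{O(1)}$ for every $\delta>0$. Our hypotheses are not known to be affected by the recently announced refutation of ETH. The same methods give tight bounds for clique-width and rank-width.

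## 1 Introduction

A problem with parameter $k$ is in XP if it can be solved in time $n^{g(k)}$ for some function $g$. For such a problem, fine-grained complexity asks for the smallest possible $g$. One may look for its order of growth or, more ambitiously, for its value up to lower-order terms.

A standard example is Max Cut on graphs of clique-width $k$. Fomin et al. [8] solved it in time $n^{O(k)}$ and excluded time $f(k)\cdot n^{o(k)}$ under the Exponential-Time Hypothesis (ETH). Fürer [10] introduced multi-clique-width, a variant of clique-width in which a vertex holds a set of labels. It is at most the clique-width and at most the treewidth plus two, and it can be exponentially smaller than the clique-width. Chekan and Kratsch [5] showed that many problems have the same complexity for both parameters.

Bergougnoux, Chekan, and Kratsch [1] proved that Max Cut is an exception. On multi-$k$-expressions it can be solved in time $n^{O(2^k)}$, but under ETH not in time $f(k)\cdot n^{2^{o(k)}}$. Their reduction spends $3q+O(1)$ labels on $\frac12\binom{q}{q/2}$ color classes of Multicolored Independent Set. It therefore excludes exponents in $o(2^{k/3}/\sqrt k)$, which is less than the cube root of the upper bound.

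The choice of hypothesis also needs attention, since a refutation of ETH was announced in October 2026 [16]. We do not use that result, and we work with hypotheses that remain open after it. Let $\delta_{\rm tw}$ be the infimum of all $\delta$ such that satisfiability of a CNF formula $\varphi$, given with a tree decomposition of width $t$ of its primal graph, can be decided in time $2^{\delta t}|\varphi|^{O(1)}$. The degree of the polynomial may depend on $\delta$. Define $\delta_{\rm pw}$ in the same way for path decompositions. Then $0\le\delta_{\rm pw}\le\delta_{\rm tw}\le1$.

- *tw-SETH* states that $\delta_{\rm tw}=1$, and *pw-SETH* states that $\delta_{\rm pw}=1$ (see [11, 13, 14]).
- *tw-ETH* states that $\delta_{\rm tw}>0$, and *pw-ETH* states that $\delta_{\rm pw}>0$.
- The *Satisfiability Hypothesis* (SH) [21] states that, for every $\varepsilon>0$, CNF-SAT on inputs of length $L$ cannot be solved in time $O(2^{L^{1-\varepsilon}})$.

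The first four follow from the hypothesis that CNF-SAT with $N$ variables and unbounded clause width has no $(2-\varepsilon)^N|\varphi|^{O(1)}$ algorithm [6]. This hypothesis and SH are both still open [12, 15].

In this work we close the gap left in [1]. Our main results are a lower bound and an algorithm whose exponents differ by an absolute constant.

**Theorem 1.** *Let $k\ge4$ and $\varepsilon>0$. Unless tw-SETH fails, Max Cut cannot be solved in time $O(n^{2^{k-1}-3-\varepsilon})$ on $n$-vertex graphs given with a multi-$k$-expression.*

**Theorem 2.** *Given an $n$-vertex graph with a multi-$k$-expression, Max Cut can be solved in time $n^{2^{k-1}+O(1)}$. For every fixed $k$ the running time is $n^{2^{k-1}+10}(\log n)^{O(1)}$.*

Weaker hypotheses still determine the order of growth, even for linear expressions.

**Theorem 3.** *Consider Max Cut on graphs given with a linear multi-$k$-expression.*

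1. *An algorithm with running time $f(k)\cdot n^{o(2^k)}$ refutes pw-ETH. It also finds cliques of size $\kappa$ in time $f'(\kappa)\cdot n^{o(\kappa)}$, where $f'$ is computable if $f$ is.*
2. *An algorithm with running time $n^{O((2-\varepsilon)^k)}$ for some $0<\varepsilon<1$ refutes SH.*

The hardness of finding cliques is the only consequence of ETH used in [1]. So the first item raises the bound of [1] to the optimal order under the same assumption.

Next, we identify the weakest hypothesis under which the exponent has order $2^k$. Let $\gamma(k)$ be the infimum of all $c$ such that Max Cut on multi-$k$-expressions can be solved in time $O(n^c)$. Define $\gamma_{\rm lin}(k)$ likewise for linear expressions.

**Theorem 4.** *If tw-ETH holds, then $\gamma(k)=\Theta(2^k)$, and otherwise $\gamma(k)=o(2^k)$. The same is true for $\gamma_{\rm lin}$ and pw-ETH.*

Finally, our methods apply to two related parameters.

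**Theorem 5.**

1. *For every fixed $k$, Max Cut on $k$-expressions can be solved in time $n^{k+3}(\log n)^{O(1)}$. Unless pw-SETH fails, it cannot be solved in time $O(n^{k-4-\varepsilon})$ for any $k\ge7$ and $\varepsilon>0$.*
2. *Unless pw-ETH fails, Max Cut cannot be solved in time $f(k)\cdot n^{o(2^k)}$ on graphs of linear rank-width at most $k$.*

The second item matches the $f(k)\cdot n^{O(2^k)}$ algorithm obtained by converting a rank-decomposition into a clique-expression [18] and applying [8].

The value $2^{k-1}$ comes from the rule that two labels can be joined only if no vertex holds both. For the algorithm, we show that this rule confines the relevant neighborhoods to a vector space of dimension at most $2^{k-1}+7$. For the lower bound, we store one number in each nonempty subset of $k-1$ labels and build all gadgets with the single remaining label.

**Related work.** Tight bounds for XP problems parameterized by clique-width also appear in [3, 9], and tight bounds for FPT problems parameterized by rank-width in [2]. We use several known ideas.

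- Enforcing linear equations in Max Cut through balanced cliques goes back to [8]. Defining adjacency by intersecting label sets is the key step of [1].
- Packing groups of Boolean variables into large numbers is standard in sharp lower bounds [13, 19]. Fomin et al. [7] do this for integer programs of small path-width.
- Oum, Sæther, and Vatshelle [17] bound the size of dynamic-programming tables by ranks over the rationals.
- Reductions back to SAT, as in Theorem 4, follow Iwata and Yoshida [11] and Lampis [13].

**Organization of the paper.** Section 2 fixes notation. Section 3 proves the lower bounds and Section 4 gives the algorithm. Section 5 proves Theorem 4, and Section 6 treats clique-width and rank-width.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$ and $[k]_0=[k]\cup\{0\}$. The value $\chi(A)$ is $1$ if the statement $A$ is true and $0$ otherwise, and $\mathbf 1_X$ is the characteristic vector of a set $X$. In a rooted tree, every node is an ancestor of itself. We write $j\preceq j'$ if $j'$ is an ancestor of $j$, and $\mu_j$ for the number of nodes in the subtree rooted at $j$.

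A *multi-$k$-expression* is a rooted tree of the following operations on graphs whose vertices hold subsets of $[k]$.

1. *Introduce* creates one vertex with a nonempty label set.
2. *Union* forms the disjoint union of two graphs.
3. *Join* $\eta_{i,j}$, for $i\ne j$, connects every vertex holding $i$ to every vertex holding $j$. It is allowed only if no vertex holds both labels.
4. *Relabel* $\rho_{i\to S}$, for $S\subseteq[k]$, replaces the label $i$ by the set $S$ wherever it occurs. For $S=\emptyset$ we say that $i$ is *forgotten*.

The expression is *linear* if every union has an introduce node as a child. It is a *$k$-expression* if every vertex holds exactly one label at all times. For a node $x$, let $V_x$ be the set of vertices introduced in its subtree, and let $\operatorname{lab}_x(v)$ be the label set of $v\in V_x$ after the operation at $x$. We assume that expressions have $O(k^2n)$ nodes. Every multi-expression can be reduced to this size in polynomial time [5, Lemma 37], and the expressions that we construct are of this size.

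Max Cut asks whether a graph $G$ has a partition into two sides that crosses at least a given number of edges. We encode a partition as a map $\sigma\colon V(G)\to\{\pm1\}$ and define its *energy* as $\sum_{uv\in E(G)}\sigma(u)\sigma(v)$. The energy equals $|E(G)|$ minus twice the number of crossed edges, so our task is to minimize it.

The *primal graph* of a CNF formula has the variables as vertices, and two variables are adjacent if they share a clause. We assume that clauses are nonempty and contain no variable twice. We also assume that tree decompositions have at most $|\varphi|$ nodes, which is achieved by contracting adjacent nested bags.

## 3 Lower bounds for Max Cut

### 3.1 Basic gadgets

A *bundled graph* is a graph $G_0$ together with a partition of its vertices into *bundles* and a map $\epsilon\colon V(G_0)\to\{\pm1\}$. We call a vertex *positive* or *negative* according to $\epsilon$. A partition $\sigma$ is *coherent* if $\epsilon(v)\sigma(v)$ is constant on every bundle. This constant is the *sign* of the bundle.

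Let $n_0=|V(G_0)|$. The *anchored graph* $G^*$ arises from $G_0$ by adding, for every bundle, two independent sets $P^+$ and $P^-$ of $n_0+1$ vertices each, called *anchors*. We make $P^+$ completely adjacent to $P^-$ and to the negative vertices of the bundle. We make $P^-$ completely adjacent to the positive vertices of the bundle.

**Lemma 6.** *The maximum cut of $G^*$ equals $|E(G^*)\setminus E(G_0)|$ plus the maximum number of edges of $G_0$ crossed by a coherent partition.*

*Proof.* Given a coherent partition, place $P^+$ on the side given by the sign of its bundle and $P^-$ on the other side. This crosses all new edges.

Conversely, we modify an arbitrary partition of $G^*$ without decreasing the cut. The vertices of an anchor are nonadjacent and have the same neighbors, so we can move all of them to one side. We do this for one anchor after another. If the two anchors of a bundle are now on the same side, we move $P^+$. Each of its vertices gains $n_0+1$ edges and loses at most $n_0$.

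Finally, each vertex of $G_0$ has $n_0+1$ neighbors in one anchor and fewer than $n_0$ other neighbors. So we can move these vertices, one at a time, to the side opposite their anchor. The resulting partition is coherent and crosses all new edges. ∎

Hence, to reduce to Max Cut, it suffices to construct a bundled graph and a threshold for the energy of its coherent partitions.

For a set $K$ of labels, let $\mathcal K$ be the family of its nonempty subsets. The *intersection matrix* of $K$ is indexed by $\mathcal K$ and has the entries $\chi(S\cap T\ne\emptyset)$.

**Lemma 7.** *The intersection matrix is invertible. The entries of its inverse are integers of absolute value at most $2^{|K|}$.*

*Proof.* For $R,S,S_0\in\mathcal K$, inclusion–exclusion gives
$$\chi(R\subseteq S)=\sum_{\emptyset\ne T\subseteq R}(-1)^{|T|+1}\chi(S\cap T\neq\emptyset),\qquad \chi(S=S_0)=\sum_{S_0\subseteq R\subseteq K}(-1)^{|R\setminus S_0|}\chi(R\subseteq S).$$
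Substituting the first identity into the second writes every unit vector as an integer combination of the columns. The coefficients have absolute value at most $2^{|K|}$. ∎

The last tool is an identity for sums over ancestors.

**Lemma 8.** *Let $Y$ be a set of nodes of a rooted tree, and let $e(j)=|\{u\in Y: u\preceq j\}|$. For all real numbers $x_j$ indexed by the nodes,*
$$2\sum_{j\preceq j'}e(j)\,x_jx_{j'}=\sum_{u\in Y}\Big(\sum_{j\succeq u}x_j\Big)^2+\sum_j e(j)\,x_j^2 .$$

*Proof.* Expand the squares. The term $x_j^2$ occurs $e(j)$ times. For distinct $j\preceq j'$, the term $x_jx_{j'}$ occurs $2e(j)$ times. Two incomparable nodes have no common descendant, so their product does not occur. ∎

### 3.2 High-level overview

The signed number of vertices holding a label set $S$ is an integer that an expression carries along. A new vertex joined to all labels in $T$ sees the sum of these integers over all $S$ that meet $T$. By Lemma 7, these sums behave like independent registers, one for each $T$. Introducing vertices writes to the registers, and joining reads them. We capture this in the following intermediate problem.

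A *program* with $d$ registers consists of a rooted tree whose $m$ nodes are called *steps*, a threshold $\theta$, and two vectors $w_j,r_j\in\mathbb N_0^d$ for every step $j$. The program is *accepting* if some $\sigma\in\{\pm1\}^m$ satisfies
$$\operatorname{val}(\sigma):=\sum_{j\preceq j'}\langle w_j,r_{j'}\rangle\,\sigma_j\sigma_{j'}\le\theta .$$
Its *magnitude* is one plus the largest entry of these vectors. It is *simple* if every $r_j$ has at most one nonzero entry.

Three difficulties arise. First, a single register cannot be erased, because forgetting a label affects half of the label sets. Lemma 8 solves this: if a step writes its contribution once for every equation tested below it, then the value is a sum of squares up to a constant, and no erasing is needed. Second, the number of vertices must be only linear in the magnitude, and anchors achieve this. Third, every label set aside for building gadgets halves the number of registers.

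Section 3.3 reduces SAT to programs. Section 3.4 realizes programs with two spare labels, and Section 3.5 realizes simple programs with only one.

### 3.3 From formulas to programs

Fix a formula $\varphi$ with a tree decomposition of width $t$, and an integer $D\ge1$. A set of $\pm1$-variables is *balanced* if their values sum to zero.

**Lemma 9.** *In polynomial time we can compute a rooted tree and, for every node $u$, sets of variables $C_u\subseteq B_u$ with $|C_u|\le6$ and $|B_u|\le t+9$, such that the following hold.*

1. *For every variable $v$, the nodes $u$ with $v\in B_u$ form a subtree.*
2. *The set $I_u=B_u\cap B_{u'}$ is the same for all children $u'$ of $u$. For a leaf we put $I_u=\emptyset$.*
3. *The formula $\varphi$ is satisfiable if and only if some assignment balances all sets $C_u$.*

*If the given decomposition is a path, then so is this tree, and it is rooted at an end.*

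*Proof.* Root the decomposition, at an end if it is a path. We will replace nodes by vertical paths of copies of their bags. Every clause is contained in a bag. Split each long clause in the usual way into a chain of clauses with three literals, and assign these clauses to consecutive copies of the bag. This adds at most two variables to each copy. Add a new variable $z$ to all bags.

Consider a clause with $q\le3$ literals. For each variable $v$ negated in it, create a new variable $\bar v$ and the set $\{v,\bar v\}$. Also create $q-1$ new slack variables. The *main set* of the clause consists of $z$, the slack variables, and the variable $v$ or $\bar v$ for each literal. Replace the copy assigned to the clause by consecutive copies, one for each of these sets, and add the at most five new variables to them. All other nodes get $C_u=\emptyset$. To obtain the second property, insert a copy of $B_u$ between every node $u$ with several children and each of its children.

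Negating an assignment preserves balance, so we may assume $z=-1$. Read $+1$ as true. The sets $\{v,\bar v\}$ enforce $\bar v=-v$. The slack variables can balance the main set exactly if the literals sum to at least $2-q$, that is, if some literal is true. ∎

A *system* with $d$ registers consists of a rooted tree, coefficients $a_{ij}\in\mathbb N_0$ for all registers $i$ and nodes $j$, and a set of pairs $(i,u)$ called *checks*. A *solution* assigns a sign $\sigma_j\in\{\pm1\}$ to every node so that $\sum_{j\succeq u}a_{ij}\sigma_j=0$ for every check $(i,u)$.

**Lemma 10.** *We can construct a system with $D+1$ registers, $(D|\varphi|)^{O(1)}$ nodes, and coefficients in $O(2^{t/D})$ that has a solution if and only if $\varphi$ is satisfiable. If the given decomposition is a path, then so is the tree of the system.*

*Proof.* Apply Lemma 9 and let $h=\lceil(t+9)/D\rceil$. Going from the root to the leaves, greedily give every variable $v$ a pair $(g(v),b(v))\in[D]\times[h]$ so that variables in a common set $B_u$ get different pairs.

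Replace every node $u$ by a vertical path made of $D$ *blocks* $(u,1),\dots,(u,D)$, listed from top to bottom. The block $(u,g)$ has a node $v^u$ for every $v\in B_u$ with $g(v)=g$, followed by one bottom node whose coefficients are zero. The paths of the children of $u$ are attached below the block $(u,D)$. If $u$ has depth $\ell$, with the root at depth $0$, then the *index* of $(u,g)$ is $\ell D+g$. Along every path from the root, the indices are $1,2,3,\dots$.

Let $u$ have depth $\ell$, and let $v^u$ lie in a block of index $q$. This node makes up to three contributions, each with an *address*:

- $7\cdot2^{b(v)}$ with address $q$, if $u$ has a parent $p$ and $v\in I_p$;
- $7\cdot2^{b(v)}$ with address $q+D$, if $v\in I_u$;
- $1$ with address $\ell D+D$, if $v\in C_u$.

We index the registers modulo $D+1$ and add each contribution to the coefficient of $v^u$ in the register given by its address. At the bottom of every block of index $q$ we check register $q$.

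We also write $v^u$ for the sign of that node. Consider a block $(u,g)$ of index $q$, and let $p$ be the parent of $u$. On the path from the root to the bottom of this block, the signed contributions with address $q$ sum to
$$\operatorname{eq}(u,g)=7\sum_{v\in I_p,\ g(v)=g}2^{b(v)}(v^u+v^p)+\chi(g=D)\sum_{v\in C_u}v^u .$$
The first sum is empty if $u$ is the root.

A block of index $q_0$ uses only addresses between $q_0$ and $q_0+D$. Hence the sum tested at the bottom of $(u,g)$ is the sum of $\operatorname{eq}$ over the blocks with indices $q,\ q-(D+1),\ q-2(D+1),\dots$ on this path. By induction on $q$, all checks hold if and only if $\operatorname{eq}$ vanishes on all blocks.

Since $|C_u|\le6$, we have $\operatorname{eq}(u,g)=0$ exactly if both of its summands vanish. The exponents $b(v)$ in the first summand are distinct, so it vanishes exactly if $v^u=-v^p$ for all its variables. Thus the signs form a solution if and only if $(-1)^{\operatorname{depth}(u)}v^u$ depends only on $v$ and this assignment balances all sets $C_u$. ∎

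**Lemma 11.** *We can construct a program with $D+1$ registers and a simple program with $D+2$ registers, each of which is accepting if and only if $\varphi$ is satisfiable. Both have $(D|\varphi|)^{O(1)}$ steps and magnitude $2^{t/D}(D|\varphi|)^{O(1)}$. If the given decomposition is a path, then so are their trees.*

*Proof.* Take the system from Lemma 10 and put $d=D+1$. Let $e_i(j)$ be the number of checks $(i,u)$ with $u\preceq j$. In both programs, the threshold $\theta$ is half the sum of $\langle w,r\rangle$ over all steps.

The first program uses the tree of the system, with $r_j(i)=a_{ij}$ and $w_j(i)=e_i(j)a_{ij}$. Applying Lemma 8 to every register gives
$$2(\operatorname{val}(\sigma)-\theta)=\sum_{\text{checks }(i,u)}\Big(\sum_{j\succeq u}a_{ij}\sigma_j\Big)^2 .$$
So this program is accepting exactly if the system has a solution.

For the simple program, put $a_{d+1,j}=\sum_{i\le d}a_{ij}$ and $e_{d+1}(j)=0$. Replace each node $j$ by a vertical path of steps $(1,j),\dots,(d+1,j)$, and attach the paths of its children at the bottom. The step $(i,j)$ has the vectors
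$$r_{(i,j)}(i')=a_{ij}\,\chi(i=i'),\qquad w_{(i,j)}(i')=a_{ij}\big(\mu_j+e_i(j)\,\chi(i=i')\big)\qquad(i'\in[d+1]),$$
where $\mu_j$ refers to the tree of the system.

Let $\tau_{ij}$ be the sign of the step $(i,j)$. We apply Lemma 8 once to all numbers $a_{ij}\tau_{ij}$, with $Y$ consisting of the bottom steps of all paths. We then apply it to each register $i\le d$ separately, with $Y$ consisting of the bottom steps of the nodes where $i$ is checked. Adding the results gives
$$2(\operatorname{val}(\tau)-\theta)=\sum_u\Big(\sum_{j\succeq u}\sum_{i\le d+1}a_{ij}\tau_{ij}\Big)^2+\sum_{\text{checks }(i,u)}\Big(\sum_{j\succeq u}a_{ij}\tau_{ij}\Big)^2 .$$
The first sum vanishes if and only if $\sum_{i\le d+1}a_{ij}\tau_{ij}=0$ for every $j$. As all coefficients are nonnegative, this means that $\tau_{ij}=-\tau_{d+1,j}$ whenever $i\le d$ and $a_{ij}>0$. In that case the second sum vanishes exactly if the signs $\sigma_j=-\tau_{d+1,j}$ form a solution. ∎

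### 3.4 Construction of a linear multi-expression

Let $\Pi$ be a program with $m$ steps and magnitude $\Delta$. Let $M$ be a symmetric invertible $0/1$-matrix indexed by its registers. Choose a positive integer $\lambda$ such that $\lambda M^{-1}$ is integral, and put $\omega_j=\lambda M^{-1}w_j$.

The bundled graph $G_0(\Pi,M)$ has one bundle for every step $j$. For every register $S$, this bundle contains

- $|\omega_j(S)|$ *writers* of type $S$, which are positive or negative according to the sign of $\omega_j(S)$, and
- $r_j(S)$ positive *readers* of type $S$.

A writer of type $S$ in step $j$ is adjacent to a reader of type $T$ in step $j'$ if $j\preceq j'$ and $M_{S,T}=1$. There are no other edges. The coherent partition with bundle signs $\sigma_j$ has energy
$$\sum_{j\preceq j'}\omega_j^{\top}Mr_{j'}\,\sigma_j\sigma_{j'}=\lambda\operatorname{val}(\sigma).$$
By Lemma 6, the anchored graph $G^*(\Pi,M)$ yields an instance of Max Cut equivalent to $\Pi$.

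**Lemma 12.** *Let $k\ge4$, let the tree of $\Pi$ be a path rooted at an end, and let $M$ be the intersection matrix of $K=[k-2]$. Then, with $\lambda=1$, the graph $G^*(\Pi,M)$ has $(2^km)^{O(1)}\Delta$ vertices and a linear multi-$k$-expression.*

*Proof.* The choice $\lambda=1$ and the bound on the size follow from Lemma 7. Call the two remaining labels $\star$ and $\diamond$. We process the steps from the leaf to the root. Between two steps, every writer holds its type as its label set, and no other vertex holds a label. For each step we add the following vertices, one at a time.

1. Introduce the vertices of $P^+$ with label $\diamond$.
2. Introduce each negative writer with label $\star$, join $\star$ and $\diamond$, and relabel $\star$ to the type of the writer.
3. Introduce the vertices of $P^-$ with label $\star$. Join $\star$ and $\diamond$, forget $\diamond$, and relabel $\star$ to $\diamond$.
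4. Add the positive writers as in item 2.
5. Introduce each reader with label $\star$, join $\star$ with $\diamond$ and with every label in the type of the reader, and forget $\star$.

At the end of the step we forget $\diamond$. A vertex holding $\star$ holds no other label, so all joins are allowed. They create exactly the required edges. ∎

### 3.5 Construction with one spare label

With a single spare label we can no longer attach writers of all types to a common anchor. We therefore give each type its own bundle, which is built in a separate subexpression. To synchronize the bundles of a step, we add many further readers and writers whose effects cancel when the bundles agree.

Let $k\ge4$, $K=[k-1]$, and $d=|\mathcal K|=2^{k-1}-1$. Let $\Pi$ be a simple program with $m$ steps and magnitude $\Delta$ whose registers are the sets in $\mathcal K$. For every step $j$, choose $T_j\in\mathcal K$ such that $r_j$ vanishes outside $T_j$, and put $c_j=r_j(T_j)$. Let $M$ be the intersection matrix of $K$, and define
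$$\omega_j=M^{-1}w_j,\qquad L=1+\sum_j\big(c_j+\|\omega_j\|_1\big),\qquad \Lambda=2L .$$

The bundled graph $H_0$ has a bundle $(j,S)$ for every step $j$ and every $S\subseteq K$. The bundles contain the following vertices.

| Bundle | Readers | Writers of type $K$ | Further writers |
|---|---|---|---|
| $(j,\emptyset)$ | $d\Lambda$ | $d\mu_j\Lambda$ | none |
| $(j,K)$ | $\Lambda+c_j$ | $\mu_j\Lambda+\omega_j(K)$ | none |
| $(j,S)$ with $S\ne\emptyset,K$ | $\Lambda$ | $\mu_j\Lambda$ | $\lvert\omega_j(S)\rvert$ of type $S$ |

All readers and all writers of type $K$ are positive. The further writers are positive or negative according to the sign of $\omega_j(S)$. A writer of type $S$ in step $j$ is adjacent to a reader in step $j'$ if $j\preceq j'$ and $S\cap T_{j'}\ne\emptyset$. There are no other edges.

**Lemma 13.** *The minimum energy of a coherent partition of $H_0$ equals $\min_\sigma\operatorname{val}(\sigma)$.*

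*Proof.* Let $\tau_{j,S}$ be the signs of the bundles, and define
$$x_j=d\,\tau_{j,\emptyset}+\sum_{S\in\mathcal K}\tau_{j,S},\qquad y_j(T)=\sum_{S\in\mathcal K,\ S\cap T\ne\emptyset}\omega_j(S)\,\tau_{j,S}.$$
The values of the readers in step $j$ sum to $\Lambda x_j+c_j\tau_{j,K}$. For $T\in\mathcal K$, the values of the writers in step $j$ whose type meets $T$ sum to $\Lambda\mu_jx_j+y_j(T)$. So the energy is
$$\sum_{j\preceq j'}\big(\Lambda\mu_jx_j+y_j(T_{j'})\big)\big(\Lambda x_{j'}+c_{j'}\tau_{j',K}\big).\tag{1}$$

We have $x_j=0$ exactly if all $\tau_{j,S}$ with $S\in\mathcal K$ have a common value $\sigma_j$ and $\tau_{j,\emptyset}=-\sigma_j$. If this holds for all $j$, then $y_j(T)=w_j(T)\sigma_j$, and (1) equals $\operatorname{val}(\sigma)$. Every $\sigma$ arises in this way, and $|\operatorname{val}(\sigma)|\le L^2$.

Now suppose that some $x_j$ is nonzero, and let $X=\sum_j\mu_j|x_j|$. Every $x_j$ is a sum of $2d$ signs and hence even. Thus $X\ge2$ and $x_j^2\ge2|x_j|$ for all $j$. Lemma 8, with $Y$ the set of all steps, gives
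$$\sum_{j\preceq j'}\mu_jx_jx_{j'}\ge\frac12\sum_j\mu_jx_j^2\ge X .$$
When (1) is multiplied out, the terms with exactly one factor $\Lambda$ have total absolute value at most $\Lambda XL$. The terms without $\Lambda$ have total absolute value at most $L^2$. So the energy is at least
$$\Lambda^2X-\Lambda XL-L^2=(2X-1)L^2>L^2,$$
and the partition is not optimal. ∎

**Lemma 14.** *The anchored graph $H^*$ of $H_0$ has $(2^km)^{O(1)}\Delta$ vertices and a multi-$k$-expression.*

*Proof.* By Lemma 7 we have $\Lambda\le(2^km)^{O(1)}\Delta$. There are $2^{k-1}m$ bundles, each with $O(dm\Lambda)$ vertices. This gives the bound on the size.

Write $\star$ for the label $k$. We first build a single bundle $(j,S)$ together with its anchors. Since $|K|\ge3$, we can choose distinct labels $a,b,c\in K$, where $b\notin S$ if $S\ne K$.

1. Introduce $P^+$ with label $b$ and the negative further writers, if any, with label $a$. Join $a$ and $b$.
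2. Introduce $P^-$ with label $c$, join $b$ and $c$, and forget $b$.
3. If the further writers are positive, introduce them with label $a$ and join $a$ and $c$. In this case no writer was introduced in item 1.
4. Introduce the writers of type $K$ with label $b$ and the readers with label $\star$. Join $c$ with $b$ and with $\star$, and forget $c$.
5. If there are further writers, apply $\rho_{a\to S}$. Then apply $\rho_{b\to K}$.

Before item 5 no vertex holds two labels, so all joins are allowed. The last relabeling does not affect the further writers, because $b\notin S$. In the end every writer holds its type, every reader holds only $\star$, and the anchors hold no label.

We now build $H^*$ bottom-up along the tree of $\Pi$. For a step $j$, take the union of the graphs built for its children and of its own bundles. Join $\star$ with every label in $T_j$, and then forget $\star$. During these joins, the vertices holding $\star$ are the readers of step $j$, and they hold no other label. So the joins are allowed. They connect these readers to exactly those writers in the subtree of $j$ whose type meets $T_j$. ∎

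### 3.6 Proofs of Theorems 1 and 3

Apply Lemmas 6, 13, and 14 to the simple program from Lemma 11, and apply Section 3.4 to the other program. Each object can be written down in time $(2^k|\varphi|)^{O(1)}$ times the square of its size. We obtain the following reduction, in which the constants in the exponents are absolute.

**Lemma 15.** *Let $k\ge4$ and $D=2^{k-1}-3$. Given a formula $\varphi$ with a tree decomposition of width $t$, we can compute in time $2^{2t/D}(2^k|\varphi|)^{O(1)}$ an equivalent instance of Max Cut with $2^{t/D}(2^k|\varphi|)^{O(1)}$ vertices, together with a multi-$k$-expression. Given a path decomposition, the same holds with a linear expression and $D=2^{k-2}-2$.*

For fixed $k$, an $O(n^c)$ algorithm with $c\ge2$ therefore decides $\varphi$ in time $2^{ct/D}|\varphi|^{O(1)}$. Hence, for all $k\ge4$,
$$\max\{\gamma(k),2\}\ge\delta_{\rm tw}\cdot(2^{k-1}-3),\qquad \max\{\gamma_{\rm lin}(k),2\}\ge\delta_{\rm pw}\cdot(2^{k-2}-2).\tag{2}$$

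*Proof of Theorem 1.* If $\delta_{\rm tw}=1$, then (2) gives $\gamma(k)\ge2^{k-1}-3$, because the right-hand side is larger than $2$. ∎

*Proof of Theorem 3.* An algorithm with running time $f(k)\cdot n^{o(2^k)}$ gives $\gamma_{\rm lin}(k)=o(2^k)$. By (2), this implies $\delta_{\rm pw}=0$.

Next, suppose that we seek a clique of size $\kappa\le\nu$ in a graph with $\nu$ vertices. Use $\kappa$ strings of $\lceil\log_2\nu\rceil$ Boolean variables to name the vertices of the clique. For any two of these strings, add one clause for every pair of values that does not name two adjacent vertices. The formula has size $\nu^{O(1)}$ and a one-bag decomposition of width less than $\kappa\lceil\log_2\nu\rceil$.

Choose the least $k\ge4$ with $2^{k-2}-2\ge\kappa$, so that $2^k=O(\kappa)$. Lemma 15 produces a graph with $\nu^{O(1)}$ vertices. The assumed algorithm handles this graph in time $f'(\kappa)\cdot\nu^{o(\kappa)}$.

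For the second item, take a formula of length $L$ with a one-bag decomposition. Choose the least $k\ge4$ with $2^{k-2}-2\ge L$. Then $2^k=O(L)$, and the graph has $L^{O(1)}$ vertices. The assumed algorithm takes time $2^{O(L^\alpha\log L)}$ with $\alpha=\log_2(2-\varepsilon)<1$, which refutes SH. ∎

## 4 Algorithm for Max Cut

Fix a graph $G$ on $n$ vertices and a multi-$k$-expression of it. The natural dynamic program records, for every label set, how many vertices with that label set lie on the first side. We record only those linear combinations of these numbers that later joins can detect.

Let $z$ be an ancestor of $x$. For $S\subseteq[k]$, let $\pi_{x,z}(S)$ be the label set into which the relabelings above $x$, up to and including $z$, turn $S$. This map preserves unions. We write $\pi_{x,z}(a)$ for $\pi_{x,z}(\{a\})$.

Two labels $a,b$, possibly equal, are *linked at $x$* if some proper ancestor $z$ of $x$ joins a label in $\pi_{x,z}(a)$ with a label in $\pi_{x,z}(b)$. By the condition on joins, no vertex of $V_x$ holds two linked labels or a label linked to itself.

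For $A\subseteq[k]$, let $N_x(A)$ be the set of vertices of $V_x$ that hold, at $x$, a label linked to some label in $A$. We define
$$\mathcal N_x=\{N_z(A)\cap V_x:\ z\succeq x,\ A\subseteq[k]\},\qquad W_x=\operatorname{span}_{\mathbb Q}\{\mathbf 1_N:N\in\mathcal N_x\}.$$
For $B\subseteq[k]$, let $X_B=\{v\in V_x:\operatorname{lab}_x(v)\cap B\ne\emptyset\}$. Every member of $\mathcal N_x$ has the form $X_B$. In particular,
$$\dim W_x\le\big|\{\operatorname{lab}_x(v):v\in V_x\}\setminus\{\emptyset\}\big|.\tag{3}$$

The right-hand side can be as large as $2^k-1$. The key lemma shows that the dimension is only about half of this.

**Lemma 16.** *For every node $x$ we have $\dim W_x\le2^{k-1}+7$.*

*Proof.* If some label is linked to itself at $x$, then no vertex holds it, and (3) proves the claim. Otherwise the linked pairs form a simple graph $J$ on $[k]$, and every label set at $x$ is independent in $J$. By (3) we may assume that $J$ has more than $2^{k-1}$ independent sets.

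Consider a triangle, a path on four vertices, the disjoint union of a path on three vertices and an edge, and three disjoint edges. In these graphs, the fraction of vertex subsets that are independent is $1/2$, $1/2$, $15/32$, and $27/64$, respectively. So none of them is a subgraph of $J$. It follows that $J$ has no edges, or its edges form a star, or it has exactly two edges and they are disjoint. Let $Z$ be the set of non-isolated vertices of $J$.

Let $z^*$ be the lowest proper ancestor of $x$ whose operation is $\rho_{i\to S}$ with $i\notin S$. Call $z^*$ and its ancestors *late*, and call the other ancestors of $x$ *early*. If there is no such node $z^*$, then all ancestors are early.

*Early ancestors.* Let $z$ be early. Then $a\in\pi_{x,z}(a)$ for every label $a$. Suppose that $v\in N_z(A)\cap V_x$. Then there are $a\in A$ and $b\in\operatorname{lab}_x(v)$ such that $a$ is linked at $z$ to a label in $\pi_{x,z}(b)$. This implies $X_{\{b\}}\subseteq N_z(A)$. Since $a\in\pi_{x,z}(a)$, it also implies that $a$ and $b$ are linked at $x$, so $b\in Z$. Therefore $N_z(A)\cap V_x=X_B$ for some $B\subseteq Z$.

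Let $W^{\rm e}$ be the span of the vectors $\mathbf 1_{X_B}$ with $B\subseteq Z$. Its dimension is at most the number of nonempty independent sets of $J[Z]$. This number is $0$ if $J$ has no edges, $8$ for two disjoint edges, and $2^p$ for a star with $p$ leaves.

*Late ancestors.* Let $W^{\rm l}$ be the space of all functions on $V_x$ that depend only on $\operatorname{lab}_{z^*}(v)$ and vanish where this set is empty. If $z^*$ does not exist, put $W^{\rm l}=\{0\}$. The space $W^{\rm l}$ contains the characteristic vector of $N_z(A)\cap V_x$ for every late $z$. No vertex holds the label $i$ at $z^*$, so $\dim W^{\rm l}\le2^{k-1}-1$.

We have $W_x\subseteq W^{\rm e}+W^{\rm l}$. This proves the lemma unless the edges of $J$ form a star with $p\ge4$ leaves. Let $c$ be its center. Then $J$ has $2^{k-1}+2^{k-1-p}$ independent sets, so (3) settles the case $p\ge k-4$. We may thus assume that $4\le p\le k-5$. We may also assume that $z^*$ exists, since otherwise $\dim W_x\le2^p$. Write $\pi=\pi_{x,z^*}$, and note that all values of $\pi$ are subsets of $[k]\setminus\{i\}$.

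*Case 1: for every $b\ne i$ there is a label $a\ne c$ with $\pi(a)=\{b\}$.* Then $\pi$ maps the $k-1$ labels other than $c$ bijectively to these $k-1$ singletons. Let $B$ be a set of leaves of the star. The sets $X_B$ and $X_{\{c\}}$ are disjoint. The set of all $v\in V_x$ with $\operatorname{lab}_{z^*}(v)\cap\pi(B)\ne\emptyset$ is either $X_B$ or $X_B\cup X_{\{c\}}$, and its characteristic vector lies in $W^{\rm l}$. Hence $W^{\rm e}$ is contained in the span of $W^{\rm l}$ and $\mathbf 1_{X_{\{c\}}}$. This gives $\dim W_x\le2^{k-1}$.

*Case 2: some $b\ne i$ has no such label.* We count the sets $\pi(S)$ with $c\notin S$. At most $2^{k-2}$ of them contain $b$, and at most $2^{k-2}$ avoid $b$. Let $g$ be the number of labels $a\ne c$ with $b\in\pi(a)$.

- If $g=0$, then none of the sets contains $b$.
- If $g=1$, then the only such $\pi(a)$ has a second element, which belongs to every set that contains $b$. So at most $2^{k-3}$ of the sets contain $b$.
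- If $g\ge2$, then at most $2^{k-1-g}\le2^{k-3}$ of the sets avoid $b$.

In all cases there are at most $3\cdot2^{k-3}$ such sets. In addition, only $2^{k-1-p}$ independent sets of $J$ contain $c$. Therefore
$$\dim W^{\rm l}+\dim W^{\rm e}\le3\cdot2^{k-3}+2^{k-1-p}+2^p\le3\cdot2^{k-3}+2\cdot2^{k-5}<2^{k-1}.\qquad∎$$

We turn to the dynamic program. Several joins may connect the same two vertices, and we count an edge at the last join that does so. Let $E^x$ be the set of pairs of vertices in $V_x$ that are connected by some join strictly above $x$. These are exactly the pairs that hold linked labels. Let $F_x=E(G[V_x])\setminus E^x$ be the set of *finished* edges.

For every node $x$, choose sets $N_1,N_2,\ldots\in\mathcal N_x$ whose characteristic vectors form a basis of $W_x$. For $U\subseteq V_x$, let $\operatorname{sig}_x(U)$ be the vector with entries $|U\cap N_l|$. The *footprint* of $U$ consists of $\operatorname{sig}_x(U)$ and the number of edges of $F_x$ with exactly one endpoint in $U$.

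**Lemma 17.** *If $\dim W_x\le r$ for all nodes $x$, then Max Cut can be solved in time $(n+1)^{r+3}(2^k\log n)^{O(1)}$.*

*Proof.* We may assume $r\le2^k$. The linked pairs and the families $\mathcal N_x$, represented by sets $B\subseteq[k]$, are computed top-down. The number of vertices with each label set is computed bottom-up. All vectors and matrices below are constant on vertices with equal label sets, so linear algebra needs only $2^k$ coordinates. These preparations take time $(2^k\log n)^{O(1)}$ per node.

We compute the set of all footprints at every node, bottom-up. This set lies in $[n]_0^{\dim W_x}\times[n^2]_0$. At a leaf there are only two sets $U$ to consider.

Let $y$ be a child of $x$. For every $N\in\mathcal N_x$ we have $N\cap V_y\in\mathcal N_y$. So for $U\subseteq V_y$, the vector $\operatorname{sig}_x(U)$ is a fixed linear function of $\operatorname{sig}_y(U)$. We first apply this function to all footprints of $y$.

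If $x$ is a relabel node, then $F_x=F_y$, and nothing more needs to be done.

If $x$ is a union node with children $y_1$ and $y_2$, then $F_x$ is the disjoint union of $F_{y_1}$ and $F_{y_2}$. The footprints of $x$ are therefore all sums of a converted footprint of $y_1$ and a converted footprint of $y_2$. Encode footprints as integers in mixed radix. No carries occur, because every such sum is again a footprint. So we need the sumset of two sets of integers of order $(n+1)^{r+2}$. Fast integer multiplication [20] computes it in time $(n+1)^{r+2}(r\log n)^{O(1)}$.

If $x$ is a join node with child $y$, then $F_x$ is the disjoint union of $F_y$ and $E^y\setminus E^x$. Let $Q$ be the adjacency matrix of $E^y\setminus E^x$. Its row for a vertex $v$ is
$$\mathbf 1_{N_y(\operatorname{lab}_y(v))}-\mathbf 1_{N_x(\operatorname{lab}_x(v))}\in W_y .$$
Let the rows of a matrix $R$ be the chosen basis of $W_y$. Since $Q$ is symmetric, both its rows and its columns lie in $W_y$. Hence we can compute a matrix $C$ with $Q=R^\top CR$. The number of edges of $E^y\setminus E^x$ with exactly one endpoint in $U$ is then
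$$\mathbf 1_U^\top Q\,\mathbf 1_{V_y\setminus U}=\operatorname{sig}_y(U)^\top C\,\big(\operatorname{sig}_y(V_y)-\operatorname{sig}_y(U)\big).$$
This number is determined by the footprint of $U$ at $y$, and we add it to the last coordinate.

At the root all edges are finished, so the largest last coordinate of a footprint is the maximum cut. Each of the $O(k^2n)$ nodes takes time $(n+1)^{r+2}(2^k\log n)^{O(1)}$. ∎

*Proof of Theorem 2.* If $2^{k-1}\ge n$, we try all partitions. Otherwise we apply Lemmas 16 and 17 with $r=2^{k-1}+7$. In this case $(n+1)^{r+3}=O(n^{r+3})$ and $2^k<2n$, which gives both bounds. ∎

## 5 Reduction back to satisfiability

**Lemma 18.** *Given an instance of Max Cut with a multi-$k$-expression, we can compute in time $(2^kn)^{O(1)}$ an equivalent CNF formula with a tree decomposition of width $O(2^k\log n)$. If the expression is linear, the decomposition is a path.*

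*Proof.* We describe the first side $U$ of a partition by counters with values in $[n^2]_0$, each stored in $O(\log n)$ Boolean variables. For every node $x$ and every $S\subseteq[k]$, a counter $c_x(S)$ holds the number of vertices of $U\cap V_x$ with label set $S$. A further counter $f_x$ holds the number of crossed edges of $F_x$.

At a leaf, the counter for the introduced label set is $0$ or $1$, and all other counters are $0$. At a union or relabel node, every counter is a sum of counters of the children. At a join node $x$ with child $y$, we have $c_x=c_y$. Whether a pair of vertices lies in $E^y\setminus E^x$ depends only on their label sets. So
$$f_x=f_y+\sum_{(S,S')}c_y(S)\big(n_y(S')-c_y(S')\big)$$
for a known set of ordered pairs $(S,S')$, where $n_y(S')$ is the number of vertices of $V_y$ with label set $S'$. At the root we require that $f_x$ is at least the target value.

We evaluate all sums term by term, with a new counter for each partial sum. Every condition then involves at most four counters, so it can be written with $n^{O(1)}$ clauses.

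For each node we create a path of bags. Each bag contains the counters of the node, the counters of its children, and two consecutive partial sums. We connect these paths as in the expression. The conditions for a leaf are already covered by the bags of its parent, so leaves need no bags of their own. Hence a linear expression gives a path. ∎

*Proof of Theorem 4.* If tw-ETH holds, then (2) and Theorem 2 give $\gamma(k)=\Theta(2^k)$. Suppose that it fails, and let $\delta>0$. Apply Lemma 18, followed by an algorithm with running time $2^{\delta t}|\varphi|^{O(1)}$. This gives $\gamma(k)\le C\delta\,2^k+C_\delta$, where $C$ is an absolute constant and $C_\delta$ does not depend on $k$. Since $\delta$ was arbitrary, $\gamma(k)=o(2^k)$. The proof for linear expressions is the same. ∎

## 6 Clique-width and rank-width

A graph has *linear rank-width* at most $k$ if its vertices can be ordered so that the adjacency matrix between every prefix and the remaining vertices has rank at most $k$ over $\mathbb F_2$.

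*Proof of Theorem 5.* In a $k$-expression only $k$ label sets occur. So the algorithm follows from (3) and Lemma 17.

For the lower bounds, fix $k$ and a formula with a path decomposition. Let $\Pi$ be the program with $D+1$ registers from Lemma 11. For every fixed matrix $M$, the graph $G^*(\Pi,M)$ has $2^{t/D}|\varphi|^{O(1)}$ vertices. As in (2), an $O(n^c)$ algorithm for these graphs implies $\max\{c,2\}\ge\delta_{\rm pw}D$.

For clique-width, take $D=k-4$ and let $M$ be the identity matrix. Follow the proof of Lemma 12 with one label per register, the labels $\star$ and $\diamond$, and one more label that is never joined. Instead of forgetting a label, we relabel it to this last one. The result is a linear $k$-expression.

For rank-width, let $k\ge4$ and $D=2^{k-2}-2$. Index the registers by the nonzero vectors of $\mathbb F_2^{k-2}$, and let $M_{S,T}\in\{0,1\}$ be the inner product of $S$ and $T$ modulo two. This is the matrix of the universal rank cut [2, 4]. It has rank $k-2$ over $\mathbb F_2$. Over the rationals we have $M^2=2^{k-4}(I+\mathbf 1\mathbf 1^\top)$, so $M$ is invertible.

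Order the vertices as in the proof of Lemma 12, and consider a prefix. Adjacency between its writers and the later readers is given by $M$, which contributes rank at most $k-2$. Every other edge leaving the prefix starts in one of the two anchors of the current step, and each anchor contributes rank at most one. So the linear rank-width is at most $k$. ∎

## 7 Conclusion

Under tw-SETH, the optimal exponent for Max Cut on multi-$k$-expressions satisfies
$$2^{k-1}-3\le\gamma(k)\le2^{k-1}+10\qquad\text{for all }k\ge4 .$$
Without any hypothesis, it has order $2^k$ exactly if tw-ETH holds. We have not determined the additive constant.

For linear expressions, pw-SETH places the exponent between $2^{k-2}-2$ and $2^{k-1}+10$ for $k\ge5$. The construction with one spare label builds its bundles in separate subexpressions, and we do not know whether this can be avoided. It also remains open whether Theorem 1 has a converse: does a failure of tw-SETH give running time $n^{(1-\varepsilon)2^{k-1}}$ for large $k$?
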